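\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem*{definition}{Definition}

\newcommand{\vep}{\varepsilon}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\T}{{\mathbb{T}}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Density of mildly mixing vertical flows]{An elementary proof of
the density of mildly mixing vertical flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Fr\k{a}czek's theorem that, in genus at least
two, each stratum contains a dense set of Abelian differentials with
mildly mixing vertical flow. Starting from a square-tiled surface, we
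tilt some vertical saddle connections, first to merge all cylinders
into one and then to obtain a special flow over the rotation by
$\sqrt2$. Mild mixing of this flow is checked directly. No
renormalization and no joinings are used.
\end{abstract}
\maketitle

\section{Strata, vertical flows and mild mixing}
Fix $g\geq 2$ and positive integers $m_1,\ldots,m_\kappa$ with sum
$2g-2$. The stratum $\mathcal{H}_g(m_1,\ldots,m_\kappa)$ consists of
the isomorphism classes of pairs $(M,\omega)$, where $\omega$ is a
holomorphic $1$-form with zeros of orders $m_1,\ldots,m_\kappa$ on a
compact connected Riemann surface $M$ of genus $g$. The union of all
strata of genus $g$ is denoted by $\mathcal{H}_g$. Away from the zeros
there are local coordinates $z=x+iy$, unique up to translation, in
which $\omega=dz$. They make $M$ a flat surface on which a zero of
order $m$ has cone angle $2\pi(m+1)$. The {\em vertical flow} is the
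flow of $\partial/\partial y$. It is defined for all times almost
everywhere, and it preserves area.

A flow $(T_t)_{t\in\R}$ preserving a finite measure is {\em mildly
mixing} when its product with every conservative ergodic
measure-preserving flow is ergodic. We use this notion only through
the criterion of Furstenberg and Weiss \cite{Fu-We} (see \cite{Sc-Wa}
for general groups): mild mixing is equivalent to the absence of
non-trivial rigid factors. In other words, a bounded measurable
function $F$ such that $F\circ T_{t_n}\to F$ in $L^1$ for some
$t_n\to+\infty$ must be constant a.e.

Vertical flows are never mixing (Katok \cite{Ka}), while almost all of
them are weakly mixing (Avila and Forni \cite{Av-Fo}). Mild mixing
lies between these two properties. Fr\k{a}czek \cite{Fr} observed that
it holds only on a null subset of a stratum, and proved that this
subset is dense. Our aim is a simpler proof of the density (see
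Theorem~\ref{main}).

We keep the guiding idea of \cite{Fr}: if all but three pairs of sides
of a polygon are vertical, then the vertical flow reduces to a special
flow over a rotation. In \cite{Fr} the density of such polygons is
derived from the ergodicity of the Rauzy-Veech renormalization and a
distortion estimate. Mild mixing is then supplied by a theorem of
Fr\k{a}czek, Lema\'nczyk and Lesigne \cite{Fr-Le-Le}, whose proof uses
Ratner's property, joinings and a separate criterion for weak mixing.
Here both parts are replaced by direct arguments. Apart from the
Furstenberg-Weiss criterion, we assume only the basic facts on flat
surfaces listed in Section~\ref{rational} and the ergodicity of
irrational translations of the torus.

The proof has three parts. First, tilting saddle connections
(Section~\ref{tilts}) along a cycle of cylinders merges these
cylinders, so surfaces with one vertical cylinder are dense (see
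Lemma~\ref{onecyl}). This density is known: it is due to Masur
\cite{Ma} for quadratic differentials and to Kontsevich and Zorich
\cite{Ko-Zo} for strata of Abelian differentials. Polygons obtained by
deforming a cylinder appear in \cite{Zo2}. Second, tilting two saddle
connections of a one-cylinder surface gives a special flow over the
rotation by $\sqrt2$ under a two-valued roof function (see
Lemma~\ref{model}). Third, this special flow is mildly mixing (see
Proposition~\ref{mild}). The last statement is a special case of the
main theorem of \cite{Fr-Le-Le}. We prove it by comparing two close
orbits, one of which is delayed by a fixed time. This device is
familiar from Chacon's transformation \cite{Ju-Ra-Sw} and horocycle
flows \cite{Ra}, and Robertson \cite{Ro} applied it directly to rigid
functions of certain interval exchange transformations.

\section{Cylinders and a deformation of Abelian differentials}

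\subsection{Rational surfaces}\label{rational}
The {\em periods} of $\omega$ are its integrals along paths joining
zeros (possibly equal). Call $(M,\omega)$ {\em rational} if all its
periods lie in $\Q+i\Q$. The following facts are standard, see e.g.\
\cite{Zo1}.
\begin{itemize}
\item[(i)] The periods along a basis of relative homology are local
coordinates on the stratum. In particular, rational surfaces are
dense.
\item[(ii)] Suppose that $(M,\omega)$ is glued from polygons by
translations of their sides, and that the vertices correspond to the
zeros. A small change of the side vectors which keeps the polygons
closed and paired sides equal gives a nearby point of the same
stratum.
\item[(iii)] A rational surface is tiled by equal squares with
horizontal and vertical sides. Its vertical {\em saddle connections}
(segments joining zeros, with no zero inside) cut it into finitely
many {\em cylinders} $(0,w)\times\R/L\Z$ filled with closed vertical
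orbits. Here $w,L\in\Q$.
\end{itemize}
Each cylinder has a left and a right boundary. Both are cyclic chains
of vertical saddle connections of total length $L$, and we read them
upwards. Every vertical saddle connection occurs exactly once in a
left boundary and exactly once in a right boundary.

\subsection{Tilting saddle connections}\label{tilts}
Cut each cylinder along a segment going from a zero on its left
boundary to a zero on its right boundary. If $\zeta=w+i\tau$ is the
vector of this segment, the cylinder becomes the parallelogram with
corners $0$, $\zeta$, $\zeta+iL$, $iL$. We regard each saddle
connection $s$ in its boundary as a separate side, with vector $i|s|$.

\begin{definition}
Assign to each vertical saddle connection $s$ a small number
$\vep_s\geq0$, so that for every cylinder the sums of $\vep_s$ over
its left and over its right boundary have a common value $\ell$
(depending on the cylinder). To {\em tilt} each $s$ by $\vep_s$ means
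to replace the side vectors $i|s|$ by $\vep_s+i|s|$, keeping the
vectors $\zeta$ and the pairing of sides.
\end{definition}

The polygons stay closed, so by (ii) the new surface lies in the same
stratum, and it tends to the old one as $\max_s\vep_s\to0$.

A cylinder with $\ell=0$ is unchanged. If $\ell>0$, draw its tilted
left and right chains starting from the origin, and extend them
periodically by the vector $\ell+iL$. We obtain the graphs of two
increasing piecewise linear functions $u$ and $v$, respectively, with
\[u(x+\ell)=u(x)+L,\qquad v(x+\ell)=v(x)+L.\]
The sides with $\vep_s>0$ are the linear pieces, and those with
$\vep_s=0$ are the jumps. In the polygon the right chain starts at
$\zeta$, and for a small tilt it stays to the right of, hence below,
the left chain. So after regluing the cut, the tilted cylinder is, up
to its vertical boundary segments, the strip
\begin{equation}\label{strip}
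\{(x,y)\in\R^2:\ v(x-w)+\tau\leq y\leq u(x)\}
\quad\text{modulo}\quad(x,y)\mapsto(x+\ell,y+L).
\end{equation}
The part of the strip over $0\leq x<\ell$ is a fundamental domain.

\section{Special flows over the rotation by $\sqrt2$}
Let $\T=\R/\Z$, $\alpha=\sqrt2$ and $Tx=x+\alpha$. For a positive
integrable function $f$ on $\T$ put
\[S(x,y)=(x+\alpha,y-f(x)),\qquad
D=\{(x,y)\in\T\times\R:0\leq y<f(x)\}.\]
The set $D$ is a fundamental domain for $S$, and the {\em special
flow} $T^f$ is the flow induced by vertical translations on
$(\T\times\R)/S\simeq D$, with Lebesgue measure. Writing
$f^{(k)}(x)=\sum_{j=0}^{k-1}f(x+j\alpha)$, for $(x,y)\in D$ and
$t\geq0$ we have
\begin{equation}\label{flow}
T^f_t(x,y)=S^k(x,y+t),\quad\text{where }
f^{(k)}(x)\leq y+t<f^{(k+1)}(x).
\end{equation}
If two roof functions satisfy $f_1=f+\varphi\circ T-\varphi$ with
$\varphi$ measurable, then the map $(x,y)\mapsto(x,y+\varphi(x))$
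induces an isomorphism of $T^{f_1}$ with $T^f$.

\begin{proposition}[cf.\ \cite{Fr-Le-Le}]\label{mild}
Suppose that
\begin{equation}\label{roof}
f=a+b\chi_{[0,1/2)},\quad\text{where } a,b>0\text{ and }
a/b\notin\Q(\sqrt2).
\end{equation}
Then $T^f$ is mildly mixing.
\end{proposition}

\begin{proof}
Let $F$ be a bounded measurable function on $D$ such that
$F\circ T^f_t\to F$ in $L^1$ along a sequence of times $t\to+\infty$.
All limits below are taken along this sequence. Extend $F$ to an
$S$-invariant function on $\T\times\R$, so that
$F(T^f_t(x,y))=F(x,y+t)$. It suffices to show that
\begin{equation}\label{period}
F(x,y+b)=F(x,y)\quad\text{a.e.}
\end{equation}
Indeed, $F$ is then a function on the torus $\T\times\R/b\Z$, where
$S$ acts as the translation by $(\alpha,-a)$. This translation is
ergodic because $1,\alpha,a/b$ are linearly independent over $\Q$, so
$F$ is constant.

{\bf Step 1.} We find close orbits that fall out of step by exactly
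$b$ before time $t$. Put
\[m=\Big\lfloor\frac{t}{a+b}\Big\rfloor,\qquad N=\frac{t+a+b}{a},
\qquad\delta=\frac1{16N},\qquad
J=\bigcup_{j=0}^{m-1}\big([-\delta,0)-j\alpha\big)\subset\T.\]
Since $a\leq f\leq a+b$, the integer $k$ in (\ref{flow}) satisfies
$m\leq k<N$. If $q\geq1$ is an integer and $p$ is the integer nearest
to $q\alpha$, then $|q\alpha-p|=|2q^2-p^2|/(q\alpha+p)\geq1/(4q)$.
Taking $q=2|j|$ gives
\begin{equation}\label{sep}
\dist\big(j\alpha,\tfrac12\Z\big)\geq\frac1{16|j|}>\delta
\quad\text{for }0<|j|<N.
\end{equation}
In particular the arcs forming $J$ are disjoint, so $J$ has measure
$m\delta$, which tends to $c=a/(16(a+b))>0$. Moreover,
\begin{equation}\label{delay}
f^{(k)}(x+\delta)=f^{(k)}(x)+b\quad\text{for }x\in J
\text{ and }m\leq k<N.
\end{equation}
To see this, let $x+j\alpha\in[-\delta,0)$ with $0\leq j<m$. Then
$f(x+j\alpha+\delta)-f(x+j\alpha)=b$. For any other index
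$0\leq j'<k$ the arc $[x+j'\alpha,x+j'\alpha+\delta]$ contains
$(j'-j)\alpha$. By (\ref{sep}) it avoids $0$ and $1/2$, so $f$ is
constant on it.

{\bf Step 2.} Consider the functions
\[H(x,y)=|F(x+\delta,y)-F(x,y)|,\qquad V(x,y)=|F(x,y+t)-F(x,y)|\]
and the set $K=\T\times[0,a+2b]$. We have $\int_KH\to0$ because
translations are continuous in $L^1$. We also have $\int_KV\to0$,
because $V$ is $S$-invariant, $\int_DV\to0$, and $K$ is covered by
finitely many sets $S^jD$.

Let $(x,y)\in D$ with $x\in J$, and let $(x',y')=T^f_t(x,y)$. By
(\ref{flow}) and (\ref{delay}),
\[F(x,y+t)=F(x',y')\quad\text{and}\quad
F(x+\delta,y+b+t)=F(x'+\delta,y').\]
The triangle inequality now gives
\[|F(x,y)-F(x,y+b)|\leq V(x,y)+H(x',y')+V(x+\delta,y+b)+H(x,y+b).\]
Each of the four points on the right is the image of $(x,y)$ under a
measure-preserving injection of $D$ into $K$. Hence the function
$G(x)=\int_0^{f(x)}|F(x,y)-F(x,y+b)|\,dy$, which does not depend on
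$t$, satisfies
\begin{equation}\label{small}
\int_JG\leq2\int_K(H+V)\to0.
\end{equation}

{\bf Step 3.} For every $\psi\in L^1(\T)$ we have
$\int_J\psi\to c\int_\T\psi$. This holds for $\psi=1$ by Step~1. It
holds for $\psi(x)=e^{2\pi iqx}$ with $q\in\Z\setminus\{0\}$, since
\[\Big|\int_J\psi\Big|\leq
\delta\Big|\sum_{j=0}^{m-1}e^{-2\pi iqj\alpha}\Big|
\leq\frac{2\delta}{|1-e^{2\pi iq\alpha}|}\to0.\]
The general case follows from the density of trigonometric polynomials
in $L^1(\T)$. Taking $\psi=G$ and using (\ref{small}), we get $G=0$
a.e. Thus (\ref{period}) holds on $D$, and by $S$-invariance on
$\T\times\R$.
\end{proof}

\section{Density of mildly mixing vertical flows}
Throughout this section $U$ is a nonempty open subset of
$\mathcal{H}_g(m_1,\ldots,m_\kappa)$.

\begin{lemma}[cf.\ \cite{Ma,Ko-Zo}]\label{onecyl}
The set $U$ contains a rational surface with exactly one cylinder.
\end{lemma}

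\begin{proof}
Choose a rational surface in $U$ with the least number of cylinders,
and suppose that it has more than one. For distinct cylinders write
$C\to C'$ if some saddle connection lies in the right boundary of $C$
and in the left boundary of $C'$. Every $C$ has an outgoing arrow.
Otherwise its right boundary would be glued only to its left boundary,
and to all of it because their lengths agree, so the closure of $C$
would be the whole connected surface. Following arrows, we find a
cycle $C_1\to\cdots\to C_k\to C_1$ of $k\geq2$ distinct cylinders. Let
$s_j$ be a saddle connection realizing $C_j\to C_{j+1}$, with indices
taken modulo $k$.

Cut $C_j$ from the lower end of $s_{j-1}$ to the lower end of $s_j$.
Choose a small rational $\vep>0$ such that the widths of all $C_j$ lie
in $\vep\Z$. Tilt $s_1,\ldots,s_k$ by $\vep$ and leave the other
saddle connections vertical. This is allowed, since each $C_j$ has
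exactly one tilted side in each boundary and the remaining cylinders
have none. The new surface is rational, and it lies in $U$ if $\vep$
is small enough.

For $C_j$ we have $\ell=\vep$ and $w\in\vep\Z$ in (\ref{strip}).
Therefore the fundamental domain over $0\leq x<\vep$ is a trapezoid
with two vertical sides, whose top is the whole of $s_{j-1}$ and whose
bottom is the whole of $s_j$. These $k$ trapezoids are glued
cyclically, top to bottom, into a single vertical cylinder. The other
cylinders are unchanged, so the number of cylinders has dropped, which
is a contradiction.
\end{proof}

\begin{lemma}\label{model}
The set $U$ contains a surface whose vertical flow is isomorphic,
after normalizing the measures, to a special flow $T^f$ with $f$ as in
(\ref{roof}).
\end{lemma}

\begin{proof}
Take the surface given by Lemma~\ref{onecyl}. Let $A$ be any vertical
saddle connection and let $B$ be its successor in the left boundary of
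the cylinder. Then $B$ is not the successor of $A$ in the right
boundary, for otherwise the upper end of $A$ would have cone angle
$\pi+\pi$ and would not be a zero. In particular, there is more than
one vertical saddle connection, so $B\neq A$. Going up the right
boundary from the upper end of $A$ to the lower end of $B$, we
therefore pass a chain of rational length $b>0$.

Cut the cylinder from the lower end of $A$ on the left to the lower
end of $A$ on the right, along a vector $w+i\tau$. By (ii) we can
change $\tau$ slightly, staying in $U$, so that
$\tau\notin\Q(\sqrt2)$. Now tilt only $A$ and $B$, each by $\ell/2$,
where
\[\ell=\frac{w}{n+\sqrt2},\qquad\text{and put}\qquad
a=L(n+\sqrt2)-\tau-b.\]
For a large integer $n$ the new surface lies in $U$ and $a>0$. Since
$L$ and $b$ are rational, $a/b\notin\Q(\sqrt2)$.

In the graphs of both $u$ and $v$ the side $A$ lies over $(0,\ell/2)$
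and the side $B$ lies over $(\ell/2,\ell)$. At $\ell/2$ the function
$u$ is continuous, while $v$ jumps by $b$. Hence
$v-u=b\chi_{[\ell/2,\ell)}$ a.e.\ on $\R/\ell\Z$.

The point $(x,u(x))$ on the top of the strip (\ref{strip}) is glued to
the point $(x+w,v(x)+\tau)$ on its bottom, and from there the vertical
flow carries it to $(x+w,u(x+w))$. So the vertical flow is the special
flow over the rotation $x\mapsto x+w$ of $\R/\ell\Z$ under the
function
\[u(x+w)-v(x)-\tau=a+b\chi_{[0,\ell/2)}(x)+\varphi(x+w)-\varphi(x),\]
where $\varphi(x)=u(x)-Lx/\ell$ is $\ell$-periodic. After rescaling
the circle to length one, the rotation becomes $T$, and the roof
function differs from $f=a+b\chi_{[0,1/2)}$ by a coboundary.
\end{proof}

\begin{theorem}[Fr\k{a}czek \cite{Fr}]\label{main}
Let $g\geq2$. In each stratum $\mathcal{H}_g(m_1,\ldots,m_\kappa)$ the
Abelian differentials with mildly mixing vertical flow form a dense
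set.
\end{theorem}

\begin{proof}
By Lemma~\ref{model} and Proposition~\ref{mild}, every nonempty open
subset of the stratum contains such a differential.
\end{proof}

Taking the union over all strata of genus $g$, we obtain the
following.

\begin{corollary}
For $g\geq2$, every element of $\mathcal{H}_g$ is a limit of Abelian
differentials with mildly mixing vertical flow.
\end{corollary}

\end{document}
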